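\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{An exact law and a dimension-free rate for the entropic penalty\\ in typical linear programs}
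\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the worst case, the error of an entropically penalized linear program decays only like $1/\eta$ until the penalization parameter $\eta$ passes a threshold that grows with the size of the program.
Weed asked why much smaller values of $\eta$ work in practice, and noted that the question is difficult even for independent random costs.
We answer it for programs whose right-hand side is also random.
Our starting point is an exact identity, valid for every constraint matrix whose feasible points are probability vectors and for every cost vector: on average over the right-hand side, adding the entropic penalty is the same as adding independent Gumbel noise to the costs.
Every separable convex penalty has such a noise counterpart.
We deduce that if arbitrary costs are smoothed by Laplace noise of size $\sigma$, then the expected suboptimality is $O(1/(\sigma\eta^2))$ and the expected relative entropy of the optimal vertex with respect to the penalized solution is $O(1/(\sigma\eta))$.
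The constants are absolute: neither the dimension, nor the matrix, nor the gap between vertices appears.
The bounds are tight, and for large transport problems with Gumbel noise we find the limiting error exactly.
We also treat transport problems whose marginals are small random perturbations of prescribed ones, where we prove a dimension-free error bound for all feasible plans and the rate $\tilde O(\eta^{-3/2})$.
\end{abstract}

\section{Introduction}
Consider a linear program
\begin{equation}\tag{LP}\label{eq:lp}
V(c) := \min\{c^\top x : Ax = b,\ x \geq 0\}
\end{equation}
whose feasible points are probability vectors, together with its entropic relaxation
\begin{equation}\tag{Pen}\label{eq:pen}
V_\eta(c) := \min\{c^\top x - \eta^{-1} H(x) : Ax = b,\ x \geq 0\}\,,
\end{equation}
where $H(x) = -\sum_i x_i \log x_i$. We write $x^*$ and $x^\eta$ for the two minimizers.

The best known instance is optimal transport, for which \eqref{eq:pen} is a matrix scaling problem and has become a standard computational tool \citep{Cut13}.
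Running time guarantees for matrix scaling deteriorate as $\eta$ increases \citep{AltWeeRig17,CohMadTsi17,AllLiOli17}.
The usefulness of the method therefore depends on whether $x^\eta$ is already close to $x^*$ at a value of $\eta$ that does not grow with the size of the problem.

\citet{Wee18} showed that in the worst case it is not: for the assignment problem on $n$ points, $\eta$ may have to be of order $n$.
He ended his paper by asking for an explanation of the good accuracy observed at small $\eta$.
He suggested that this would require an understanding of the ``energy spectrum'' of nearly optimal vertices, which is a deep problem even when the costs are i.i.d.

We show that this spectrum need not be analyzed if one also averages over $b$.
After this averaging, \eqref{eq:pen} is equivalent to \eqref{eq:lp} with noisy costs.
If the costs are noisy to begin with, a little more noise has only a second-order effect.

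\subsection{Prior work}
For a fixed program, \citet{ComSan94} proved that $x^\eta$ converges exponentially fast.
\citet{Wee18} made this explicit. In our normalization, he proved that the suboptimality of $x^\eta$ is at most
\begin{equation}\label{eq:weed}
R_H/\eta \quad \text{for all } \eta > 0\,, \qquad \text{and} \qquad \Delta e^{-\eta\Delta + 1 + R_H} \quad \text{for } \eta \geq (1+R_H)/\Delta\,.
\end{equation}
Here $\Delta$ is the gap between the two smallest objective values of vertices, and $R_H$ is the range of the entropy on the feasible set.
The first bound is called the slow rate.
\citet{MulCayMon24} sharpened the exponent in the second using the edges of the polytope, and \citet{GonNut24} studied the quadratic penalty.
These improvements on the slow rate rest on instance-dependent gaps, which are tiny when there are many nearly optimal vertices.

For transport between regular densities with quadratic cost, the suboptimality is of order $1/\eta$ \citep{MalSyl23}.
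The closest precedent for our rate is the semi-discrete problem, where it is of order $\eta^{-2}$ \citep{AltNilStr22,Del22}.
There the rate comes from the continuous marginal, and the constant depends on the atoms and their Laguerre cells.
For i.i.d.\ costs, much is known about the optimal assignment \citep{Ald01,Mor26} and about the Gibbs measure on permutations \citep{Shk26}, whose mean is a different object from $x^\eta$.

When the feasible set is a simplex, the Gumbel-max trick says that $x^\eta$ is the mean solution of \eqref{eq:lp} with Gumbel noise added to the costs.
On other polytopes this fails, and coordinatewise noise has been used to obtain bounds and approximations \citep{PapYui11,HazJaa12,MenBelLin18}.
\citet{BerBloTeb20} showed that noise is equivalent to \emph{some} regularizer, which depends on the polytope and in general has no closed form.
To our knowledge, the identity below has not been observed before.

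Our random model follows smoothed analysis \citep{SpiTen04}.
We borrow two devices from the study of random optimization problems: conditioning on the optimal basis \citep{DyeFriMcD86}, and revealing all costs but one \citep{BeiVoc06}.

\subsection{Our contribution}
Let $b$ be uniformly distributed over the right-hand sides for which the feasible set is a nonempty set of probability vectors.
We prove (Section~\ref{sec:identity}) that for every $A$, $c$ and $\eta$,
\begin{equation*}
\EE\, x^\eta(c) = \EE\, x^*(c + \eta^{-1} G)\,,
\end{equation*}
where $G$ has independent Gumbel entries.
This is a case of a correspondence between separable convex penalties and independent noise, whose proof uses only the memorylessness of the exponential distribution.

Now let $c$ be an arbitrary vector plus independent Laplace, logistic or Gumbel noise of scale $\sigma$.
We show (Section~\ref{sec:upper}) that for $\eta \geq 2/\sigma$,
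\begin{equation*}
\EE\, c^\top (x^\eta - x^*) \leq \frac{\pi^2}{3\sigma\eta^2}\,, \qquad \EE \KL(x^* \,\|\, x^\eta) \leq \frac{\pi^2}{6\sigma\eta}\,.
\end{equation*}
Unlike \eqref{eq:weed}, these bounds contain no quantity that depends on the program.
Accuracy $\ep$ in cost is reached at $\eta$ of order $(\sigma\ep)^{-1/2}$, where the slow rate requires $R_H/\ep$.
Moreover, a value of $\eta$ independent of the dimension recovers the optimal \emph{vertex} to any fixed accuracy in total variation.
Gaussian noise and arbitrary bounded densities are also covered, with a factor depending on the aspect ratio of $A$.

These rates cannot be improved (Section~\ref{sec:lower}).
For large transport problems with Gumbel noise, the expected error converges to an explicit function of $\sigma\eta$ that is the same for all bounded base costs.
We also show that neither source of randomness can be dropped.

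Finally, for transport we replace uniformly random marginals by small random perturbations of prescribed ones (Section~\ref{sec:transport}).
The identity does not apply directly in this case.
A different argument shows that plans with expected suboptimality $\ep$ are within expected distance $O(\ep^{1/3})$ of the optimum, uniformly in the number of points.
This gives the rate $\eta^{-3/2}$ up to a logarithmic factor.

\subsection{Assumptions}\label{sec:assumptions}
The matrix $A \in \RR^{m \times d}$ has rank $m$ and columns $a_1, \dots, a_d$, and there is a vector $\alpha$ with $\alpha^\top a_i = 1$ for all $i$.
This says that the constraints fix the total mass $\sum_i x_i$.
Let $\cQ = \conv\{a_1, \dots, a_d\}$, let $\cK$ be the cone generated by $\cQ$, and let $\cP_b = \{x \geq 0 : Ax = b\}$.

In Sections~\ref{sec:identity} to~\ref{sec:lower}, unless stated otherwise, $b$ is uniform on $\cQ$ and independent of all costs and noise.
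For transport between $p$ and $q$ points, $d = pq$ and $m = p+q-1$, and the two marginals are independent and uniform on their simplices.
This is the law of the weights in the Bayesian bootstrap of two samples \citep{Rub81}.

A \emph{basis} is a set $B$ of $m$ indices for which the submatrix $A_B$ is invertible.
We call $b$ \emph{generic} if it is not in the span of $m-1$ columns, and $c$ \emph{generic} if no basis has a vanishing nonbasic reduced cost.
Both properties hold almost everywhere.
We use the following standard fact.
For generic data the optimal basis is unique, and $B$ is optimal if and only if its nonbasic reduced costs are positive (a condition on $c$ alone) and $A_B^{-1} b > 0$ (a condition on $b$ alone).

\subsection{Quantities of interest}
Throughout, $T = 1/\eta$, $\gamma$ is Euler's constant, $\psi = \Gamma'/\Gamma$, and $h_m = \sum_{j=2}^m 1/j = \psi(m+1) + \gamma - 1$.
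We measure error by
\begin{equation*}
\gap(x) := c^\top x - V(c) \qquad \text{and} \qquad \KL(x^* \,\|\, x) := \sum_i x^*_i \log (x^*_i / x_i)\,.
\end{equation*}

\begin{definition}
A \emph{Gumbel vector} $G$ has independent entries, each distributed as the logarithm of a standard exponential variable.
Thus $\PP(G_i > t) = \exp(-e^t)$, $\EE G_i = -\gamma$, and $\EE e^{-\tau G_i} = \Gamma(1-\tau)$ for $\tau < 1$.
We write $\bar G = G + \gamma \bone$.
\end{definition}

\begin{definition}
A random cost vector is \emph{$(L, \beta)$-smooth} if its entries are independent, with densities $f_i$ and distribution functions $F_i$ that satisfy $f_i \leq L F_i + \beta$. We put
\begin{equation*}
\Lambda := L + \beta d / m\,.
\end{equation*}
\end{definition}

Smoothness is unaffected by adding a deterministic vector $c^0$. There are three main examples.
\begin{itemize}
\item Laplace, logistic and Gumbel noise of scale $\sigma$ have $\beta = 0$ and $L = \Lambda = 1/\sigma$.
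\item Gaussian noise of variance $\sigma^2$ has $L = (1+s)/\sigma$ and $\beta = e^{-s^2/2}/\sigma$ for every $s \geq 0$, by the usual bound on the Mills ratio. A suitable $s$ gives $\Lambda = (2 + \sqrt{2 \log (d/m)})/\sigma$.
\item Arbitrary densities bounded by $\beta$ have $L = 0$ and $\Lambda = \beta d/m$.
\end{itemize}
In proofs we assume $L > 0$. The case $L = 0$ follows by letting $L \downarrow 0$.

\section{An exact identity}\label{sec:identity}
It is convenient to randomize the total mass as well.
Let $S$ be an independent Gamma variable of shape $m$, and put $\tb = Sb$.
In polar coordinates, one sees that $\tb$ has density proportional to $e^{-\alpha^\top \tb}$ on $\cK$.

Any real random variable $Z$ has the law of $q(E)$, where $E$ is standard exponential and $q$ is nondecreasing.
When $Z$ is integrable, we associate to it the convex function
\begin{equation*}
\varphi_Z(x) := \int_0^x q(u)\, du\,, \qquad x \geq 0\,.
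\end{equation*}
Conversely, a convex penalty $\varphi$ with $\varphi(0) = 0$ is associated to the variable $\varphi'(E)$.

\begin{theorem}[Penalties are noise]\label{thm:general}
Let $Z_1, \dots, Z_d$ be independent and square integrable, and independent of $\tb$. Then
\begin{equation*}
\EE \min_{x \in \cP_{\tb}} \sum_i \varphi_{Z_i}(x_i) = \EE \min_{x \in \cP_{\tb}} \sum_i Z_i x_i\,.
\end{equation*}
\end{theorem}

For example, the quadratic penalty $x^2/2$ corresponds to exponential noise.
The proof needs two lemmas. All lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:line}
Fix $j$, and let $E = \max\{x_j : x \in \cP_{\tb}\}$ and $b_0 = \tb - E a_j$.
Then $E$ is standard exponential and independent of $b_0$, and $b_0$ is a nonnegative combination of the columns other than $a_j$.
\end{lemma}

\begin{lemma}\label{lem:onedim}
Let $f : [0, \infty) \to \RR \cup \{+\infty\}$ be convex and lower semicontinuous, with $f(0)$ finite.
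If $E$ is standard exponential and $Z$ is integrable and independent of $E$, then
\begin{equation*}
\EE \min_{0 \leq x \leq E} \{f(E - x) + \varphi_Z(x)\} = \EE \min_{0 \leq x \leq E} \{f(E - x) + Zx\}\,.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We follow Lindeberg's method and replace $\varphi_{Z_j}(x_j)$ by $Z_j x_j$ for one index $j$ at a time.
Every intermediate optimal value is bounded in absolute value by $\sum_i (S|Z_i| + \int_0^S |q_i|)$.
This is integrable by the Cauchy--Schwarz inequality, because $\PP(S > u)$ is a polynomial times $e^{-u}$.

Consider the step at index $j$.
Condition on $(Z_i)_{i \neq j}$ and on the point $b_0$ of Lemma~\ref{lem:line}.
For $i \neq j$, let $g_i$ be the current cost of coordinate $i$, which is either $\varphi_{Z_i}$ or linear. Define
\begin{equation*}
f(t) = \min\Big\{\sum_{i \neq j} g_i(x_i) : \sum_{i \neq j} x_i a_i = b_0 + t a_j,\ x_i \geq 0\Big\}\,.
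\end{equation*}
The function $f$ is convex.
It is lower semicontinuous, because the $g_i$ are continuous and the feasible points have total mass $\alpha^\top b_0 + t$.
By Lemma~\ref{lem:line}, $f(0)$ is finite.
The optimal values before and after the replacement are the two minima in Lemma~\ref{lem:onedim}, so they have the same conditional expectation.
\end{proof}

We now specialize to the entropy.

\begin{theorem}[Gumbel identity]\label{thm:gumbel}
For every $c \in \RR^d$ and every $\eta = 1/T > 0$,
\begin{align}
\EE\, V_\eta(c) &= \EE\, V(c + T \bar G) - T h_m\,, \label{eq:value}\\
\EE\, x^\eta(c) &= \EE\, x^*(c + TG)\,, \label{eq:plan}\\
\EE\, H(x^\eta(c)) &= h_m - \EE\, \bar G^\top x^*(c + TG)\,. \label{eq:entropy}
\end{align}
\end{theorem}
\begin{proof}
Take $Z_i = c_i + TG_i$. Then $q_i(u) = c_i + T \log u$ and $\varphi_{Z_i}(x) = c_i x + T(x \log x - x)$.
The points of $\cP_{\tb}$ are the vectors $Sx$ with $x \in \cP_b$, and
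\begin{equation}\label{eq:scaling}
\sum_i \varphi_{Z_i}(S x_i) = S\big(c^\top x - T H(x)\big) + T(S \log S - S)\,.
\end{equation}
Since $\EE S = m$ and $\EE S \log S = m \psi(m+1)$, Theorem~\ref{thm:general} gives
\begin{equation*}
\EE\, V_\eta(c) + T(\psi(m+1) - 1) = \EE\, V(c + TG) = \EE\, V(c + T\bar G) - \gamma T\,,
\end{equation*}
which is \eqref{eq:value}.

The minimizer of \eqref{eq:pen} is unique, and so, almost surely, is that of \eqref{eq:lp} with cost $c + T\bar G$.
Both values are therefore differentiable at the given $(c, T)$, with derivatives given by the envelope formula.
Their Lipschitz constants are integrable.
Differentiating \eqref{eq:value} in $c$ gives \eqref{eq:plan}, and differentiating in $T$ gives \eqref{eq:entropy}.
Here we used that adding a multiple of $\bone$ to the cost does not change $x^*$.
\end{proof}

For $m = 1$ the vector $b$ is deterministic, and \eqref{eq:plan} is the classical Gumbel-max trick.

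On the dual side, the identity holds for whole distributions.
In transport, the next result says that the Sinkhorn potentials have exactly the law of the Kantorovich potentials of a noisy cost matrix.

\begin{proposition}\label{prop:dual}
Let $x_i(y) = e^{\eta(a_i^\top y - c_i)}$, and let $y^\eta \in \RR^m$ solve $A x(y^\eta) = \tb$.
Let $y^*$ be the dual optimum of \eqref{eq:lp} with data $\tb$ and $c + TG$.
Then $y^\eta$ and $y^*$ have the same law.
\end{proposition}
\begin{proof}
Write the density of $\tb$ as $\kappa e^{-\alpha^\top \tb}$.
The map $y \mapsto A x(y)$ is a diffeomorphism from $\RR^m$ onto the interior of $\cK$.
Hence $y^\eta$ has density
\begin{equation*}
\kappa\, e^{-\sum_i x_i(y)} \det\Big(\eta \sum_i x_i(y)\, a_i a_i^\top\Big)\,.
\end{equation*}
A basis $B$ is primal feasible with probability $\kappa |\det A_B|$.
Independently, it is dual feasible with dual vector $y$ when $c_i + TG_i$ equals $a_i^\top y$ for $i \in B$ and exceeds it for $i \notin B$.
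This has density $|\det A_B|\, e^{-\sum_i x_i(y)} \prod_{i \in B} \eta x_i(y)$ in $y$.
Multiply the two expressions, sum over $B$, and apply the Cauchy--Binet formula.
\end{proof}

\section{Upper bound}\label{sec:upper}
Both of our error measures are governed by the excess entropy
\begin{equation*}
D(T) := \EE\big[H(x^\eta) - H(x^*)\big]\,.
\end{equation*}

\begin{lemma}\label{lem:basic}
For generic $b \in \cQ$ and generic $c$,
\begin{align}
H(x^\eta) - H(x^*) &= \eta \gap(x^\eta) + \KL(x^* \,\|\, x^\eta)\,, \label{eq:split}\\
T \KL(x^* \,\|\, x^\eta) &= V(c) - T H(x^*) - V_\eta(c) = \int_0^T \big(H(x^{1/t}) - H(x^*)\big)\, dt\,. \label{eq:integral}
\end{align}
If $b$ is uniform on $\cQ$ and $c$ is generic, then $\EE H(x^*) = h_m$.
\end{lemma}

Together with Theorem~\ref{thm:gumbel}, this gives two exact formulas for every generic $c$:
\begin{equation}\label{eq:exact}
D(T) = -\EE\, \bar G^\top x^*(c + TG)\,, \qquad T\, \EE \KL(x^* \,\|\, x^\eta) = \EE\, V(c) - \EE\, V(c + T \bar G)\,.
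\end{equation}
The right sides involve only unpenalized programs.
They can be estimated one coordinate at a time, with the help of the following inequality.

\begin{lemma}\label{lem:tilt}
Let $w \geq 0$ be a bounded function such that $e^{Lz} w(z)$ is nondecreasing in $z$. If $\tau = LT < 1$, then
\begin{equation*}
-\EE\big[\bar G_1 w(T G_1)\big] \leq \big(-\gamma - \psi(1-\tau)\big)\, \EE\, w(TG_1)\,.
\end{equation*}
\end{lemma}

\begin{theorem}[Dimension-free rate]\label{thm:upper}
Let $c$ be $(L, \beta)$-smooth. For every $A$ as in Section~\ref{sec:assumptions} and every $\eta > L$,
\begin{equation*}
\EE \gap(x^\eta) \leq \frac{\pi^2}{6} \cdot \frac{\Lambda}{\eta(\eta - L)}\,, \qquad \EE \KL(x^* \,\|\, x^\eta) \leq \frac{\pi^2}{12} \cdot \frac{\Lambda}{\eta - L}\,.
\end{equation*}
More precisely, if $L > 0$ and $\tau = L/\eta$, then
\begin{equation}\label{eq:sharp}
D(T) \leq \frac{\Lambda}{L}\big(-\gamma - \psi(1-\tau)\big)\,, \qquad \EE \KL(x^* \,\|\, x^\eta) \leq \frac{\Lambda}{L}\Big(\frac{\log \Gamma(1-\tau)}{\tau} - \gamma\Big)\,.
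\end{equation}
\end{theorem}
\begin{proof}
Fix $i$, and condition on $b$ and on $c_j + TG_j$ for $j \neq i$.
Let $r_i = \max\{x_i : x \in \cP_b\}$.
As a function of the $i$th cost $t$, the value of \eqref{eq:lp} is concave and piecewise linear, with slope $x_i^*$.
Hence, for all but finitely many $t$,
\begin{equation*}
x_i^* = \nu_0 + \sum_{k \geq 1} \nu_k \bone\{t < \theta_k\}\,,
\end{equation*}
where the sum is finite, $\nu_k \geq 0$, and $\sum_{k \geq 0} \nu_k \leq r_i$.
Put $t = c_i + z$ and average over $c_i$. This gives
\begin{equation*}
u_i(z) := \nu_0 + \sum_{k \geq 1} \nu_k F_i(\theta_k - z)\,.
\end{equation*}
Smoothness implies $u_i' \geq -L u_i - \beta r_i$ almost everywhere.
Therefore $w = u_i + \beta r_i / L$ satisfies the hypothesis of Lemma~\ref{lem:tilt}.
Since $\bar G_i$ is centered, removing the conditioning yields
\begin{equation*}
-\EE\big[\bar G_i\, x_i^*(c + TG)\big] \leq \big(-\gamma - \psi(1-\tau)\big) \Big(\EE\, x_i^*(c + TG) + \frac{\beta}{L} \EE\, r_i\Big)\,.
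\end{equation*}
By Lemma~\ref{lem:line}, $S r_i$ is standard exponential, so $\EE\, r_i = 1/m$.
Also $\sum_i x_i^* = 1$.
Summing over $i$ and using \eqref{eq:exact} proves the first bound in \eqref{eq:sharp}.
The second follows by integrating the first, using \eqref{eq:integral}.

To finish, recall the expansions
\begin{equation*}
-\gamma - \psi(1-\tau) = \sum_{k \geq 2} \zeta(k) \tau^{k-1}\,, \qquad \frac{\log \Gamma(1-\tau)}{\tau} - \gamma = \sum_{k \geq 2} \frac{\zeta(k)}{k} \tau^{k-1}\,.
\end{equation*}
They are at most $\zeta(2) \tau/(1-\tau)$ and half of this quantity, respectively.
By \eqref{eq:split}, $\EE \gap(x^\eta) \leq T D(T)$.
\end{proof}

Pinsker's inequality turns the bound on the relative entropy into a recovery guarantee.

\begin{corollary}
If $c$ is $(L, \beta)$-smooth and $\eta \geq L + 2\Lambda/\delta^2$, then $\EE \|x^\eta - x^*\|_1 \leq \delta$.
\end{corollary}

The errors are nonnegative, so by Markov's inequality each of these bounds holds for most instances after a loss of a constant factor.
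As usual in smoothed analysis, $x^*$ is the optimum of the perturbed instance.

\section{Lower bound}\label{sec:lower}
We now show that \eqref{eq:sharp} becomes an equality in the limit for a wide class of programs.

\begin{theorem}[Exact limit]\label{thm:limit}
Fix $\sigma > 0$.
Consider a sequence of programs with costs $c = c^0 + \sigma G'$, where $c^0$ is deterministic and $G'$ is a Gumbel vector.
Let $\hat x$ solve \eqref{eq:pen} with cost $c^0$ and parameter $1/\sigma$, and assume that $m\, \EE \|\hat x\|_2^2 \to 0$.
Then for every $\eta > 1/\sigma$, with $\tau = 1/(\sigma\eta)$,
\begin{align*}
\EE \KL(x^* \,\|\, x^\eta) &\to \frac{\log \Gamma(1-\tau)}{\tau} - \gamma\,,\\
\EE \gap(x^\eta) &\to -\sigma\big(\tau \psi(1-\tau) + \log \Gamma(1-\tau)\big) = \sigma \sum_{k \geq 2} \Big(1 - \frac 1k\Big) \zeta(k) \tau^k\,.
\end{align*}
\end{theorem}
\begin{proof}
By rescaling, assume $\sigma = 1$, so that $T = \tau$.
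Let $q$ be the nondecreasing function for which $q(E)$ has the law of $Z = G_1' + \tau G_1$.
By dominated convergence,
\begin{equation*}
\PP(Z \leq t) = \EE\big[1 - \exp(-e^{t - \tau G_1})\big] \sim \Gamma(1-\tau) e^t \qquad \text{as } t \to -\infty\,.
\end{equation*}
Hence $q(u) - \log u \to -\log \Gamma(1-\tau)$ as $u \to 0$.
For $t > 0$, a union bound gives $\PP(Z > t) \leq 2\exp(-e^{t/2})$, so $q(u) \leq 2 \log(1 + u)$ for all $u$.
Consequently, for each $\ep > 0$ there is a constant $C_\ep$, depending only on $\ep$ and $\tau$, such that
\begin{equation*}
q(u) - \log u \leq -\log \Gamma(1-\tau) + \ep + 2 C_\ep u \qquad \text{for all } u > 0\,.
\end{equation*}

Apply Theorem~\ref{thm:general} to the two cost vectors $c + \tau G$ and $c$.
By \eqref{eq:scaling}, $S \hat x$ minimizes the penalized program associated to $c$.
It is feasible for the one associated to $c + \tau G$. Therefore
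\begin{align*}
m\big(\EE\, V(c + \tau G) - \EE\, V(c)\big) &\leq \EE \sum_i \int_0^{S \hat x_i} (q(u) - \log u)\, du\\
&\leq m\big(\ep - \log \Gamma(1-\tau)\big) + C_\ep\, m(m+1)\, \EE \|\hat x\|_2^2\,.
\end{align*}
Divide by $m$ and use \eqref{eq:exact}. Since $\ep$ is arbitrary,
\begin{equation*}
\liminf \tau\, \EE \KL(x^* \,\|\, x^\eta) \geq \log \Gamma(1-\tau) - \gamma\tau\,.
\end{equation*}
Theorem~\ref{thm:upper} gives the matching upper bound, which proves the first claim.

By \eqref{eq:integral} and the concavity of $V_{1/\tau}(c)$ in $\tau$, the function $\tau \mapsto \tau\, \EE \KL(x^* \,\|\, x^{1/\tau})$ is convex, with derivative $D(\tau)$.
These functions converge on $(0,1)$ to a differentiable limit, so their derivatives converge: $D(\tau) \to -\gamma - \psi(1-\tau)$.
The second claim now follows from \eqref{eq:split}.
\end{proof}

The hypothesis holds for the simplex with $c^0 = 0$, where $m = 1$ and $\|\hat x\|_2^2 = 1/d$.
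This is a version of the random energy model of \citet{Der81}.
Theorems~\ref{thm:upper} and~\ref{thm:limit} thus say that, in relative entropy, no program with $(L,0)$-smooth costs and uniform right-hand side is worse than the limiting random energy model.
Large transport problems attain the same limit.

\begin{corollary}\label{cor:transport}
The conclusions of Theorem~\ref{thm:limit} hold, as $n \to \infty$, for $n \times n$ transport problems with any base cost matrices whose entries lie in a fixed interval $[0, R]$.
\end{corollary}
\begin{proof}
Let $r$ and $r'$ be the marginals.
The plan $\hat x$ is a diagonal scaling of the matrix $(e^{-c^0_{ij}/\sigma})$, so $\hat x_{ij} \hat x_{kl} \leq e^{2R/\sigma} \hat x_{il} \hat x_{kj}$.
Summing over $k$ and $l$ gives $\hat x_{ij} \leq e^{2R/\sigma} r_i r'_j$.
Since $\EE \|r\|_2^2 = \EE \|r'\|_2^2 = 2/(n+1)$ and $m = 2n-1$, we get $m\, \EE \|\hat x\|_2^2 = O(1/n)$.
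\end{proof}

The case $c^0 = 0$ gives the limiting error for i.i.d.\ Gumbel costs.
The limiting suboptimality is asymptotic to $\pi^2/(12 \sigma \eta^2)$ for large $\eta$.
So the constant $\pi^2/12$ in Theorem~\ref{thm:upper} is optimal, and the constant $\pi^2/6$ is optimal up to a factor of two.
The limits diverge as $\eta \downarrow L$, so the condition $\eta > L$ is needed as well.

Next we check that both $b$ and $c$ have to be random.

\begin{proposition}
For all $\eta, \sigma > 0$, each of the following classes contains a program with $\EE \gap(x^\eta) \geq 1/(4\eta)$:
(i) uniform $b$ and deterministic $c$;
(ii) deterministic $b$ and costs with Laplace noise of scale $\sigma$.
\end{proposition}
\begin{proof}
On the simplex with two vertices, the suboptimality is $|t|/(1 + e^{\eta |t|})$, where $t = c_2 - c_1$.
The choice $t = 1/\eta$ gives $1/((1+e)\eta)$ and proves (i).

For (ii), take $d = 2k$ and impose $x_1 = \dots = x_k$, $x_{k+1} = \dots = x_{2k}$ and $\sum_i x_i = 1$.
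Up to an additive constant in the entropy, this is the previous program with $c_1$ and $c_2$ replaced by the average costs of the two blocks.
Give the blocks base costs $0$ and $1/\eta$, and let $k \to \infty$.
By the law of large numbers and bounded convergence, the expected suboptimality tends to $1/((1+e)\eta)$.
\end{proof}

\section{Entropic penalization for transport with prescribed marginals}\label{sec:transport}
Uniform random marginals are far from any given pair of histograms.
In this section we show that, for transport, a small perturbation of given marginals is enough to beat the slow rate.

Index the $p$ rows and $q$ columns by vertices $v$ of the complete bipartite graph, and fix integers $1 \leq k_v \leq K$.
Let the two marginals be independent Dirichlet vectors with parameters $(k_v)$, independent of the costs.
To see what this covers, let $r^0$ be any histogram on the rows with entries at most $R/p$, and let $0 < \omega \leq 1$.
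The choice $k_i = 1 + \lfloor p r^0_i/\omega^2 \rfloor$ has $k_i \leq 1 + R/\omega^2$, and the resulting marginal $r$ satisfies $\EE \|r - r^0\|_1 \leq 3\omega$.
The same applies to the columns.
Below, $C$ denotes an absolute constant that may change from line to line.

\begin{theorem}\label{thm:transport}
Let the costs be $(L, \beta)$-smooth.
Every feasible plan $X$, which may depend on the data in any measurable way, satisfies
\begin{equation}\label{eq:holder}
\EE \|X - X^*\|_1 \leq C K^{10/3} \big(\Lambda\, \EE \gap(X)\big)^{1/3}\,.
\end{equation}
If $\eta \geq \Lambda$ and $\lambda = \log(2e\, pq\, \eta/\Lambda)$, then
\begin{equation}\label{eq:threehalves}
\EE \|X^\eta - X^*\|_1 \leq C K^5 \Big(\frac{\Lambda \lambda}{\eta}\Big)^{1/2}\,, \qquad \EE \gap(X^\eta) \leq C K^5 \Lambda^{1/2} \Big(\frac{\lambda}{\eta}\Big)^{3/2}\,.
\end{equation}
\end{theorem}

In particular, for fixed noise levels and any fixed accuracy in total variation, $\eta = O(\log pq)$ suffices to recover the optimal plan.
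This includes marginals within any fixed distance of the uniform ones of the assignment problem.
A cubic relation between cost and distance, as in \eqref{eq:holder}, was predicted for mean-field matching by \citet{AldPer03}.

The optimal basis $B$ is a spanning tree.
The proof rests on two facts: few edges outside $B$ are cheap, and long paths in $B$ have little room to carry additional flow.
Write $\bar c_e$ for the reduced cost of an edge $e \notin B$, so that $\gap(X) = \sum_{e \notin B} \bar c_e X_e$.

\begin{lemma}\label{lem:cheap}
Fix generic marginals. If $0 < s \leq 1/\Lambda$, the expected number of edges $e \notin B$ with $\bar c_e \leq s$ is at most $2m\Lambda s$.
\end{lemma}

For a tree $B$ and $x \in \RR_{\geq 0}^B$, let $\rho_v(x) = \sum_{e \ni v} x_e$ and
\begin{equation*}
\pi_B(x) := e^{-\sum_e x_e} \prod_v \rho_v(x)^{k_v - 1}\,.
\end{equation*}
For a path $P$ in $B$ with edges $e_1, \dots, e_{|P|}$, define
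\begin{equation*}
\mu_P := \max\Big\{\min_{j \text{ odd}} x_{e_j},\ \min_{j \text{ even}} x_{e_j}\Big\}\,, \qquad Y_P := \min\Big\{\sum_{e \in P} x_e,\ |P|\, \mu_P\Big\}\,,
\end{equation*}
with $\mu_P = \infty$ if $|P| = 1$.

\begin{lemma}\label{lem:bottleneck}
If $x$ has density proportional to $\pi_B$, then $\EE\, Y_P \leq C K^5$ for every path $P$ in $B$, whatever its length.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Let $N = \sum_v k_v$.
Multiply the marginals by an independent Gamma variable $S$ of shape $N - 1 \geq m$.
In polar coordinates, one sees that the scaled marginals $(\rho_v)$ have density proportional to $e^{-S} \prod_v \rho_v^{k_v - 1}$ on $\cK$.
By the description of optimal bases in Section~\ref{sec:assumptions}, it follows that, given $c$ and $B$, the vector $x = S X^*_B$ has density proportional to $\pi_B$.
The reduced costs are determined by $c$ and $B$.

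Fix an integer $\ell \geq 1$ and put $s = 1/(\Lambda \ell)$.
Call $e \notin B$ \emph{cheap} if $\bar c_e \leq s$, and \emph{expensive} otherwise.
Let $\cC$ be the set of cheap edges, and let $\xi = S(X - X^*)$.
Let $\kappa_v$ be the sum of $\xi_e \geq 0$ over the expensive edges at $v$. Then
\begin{equation}\label{eq:kappa}
\kappa := \sum_v \kappa_v \leq 2 S \gap(X)/s\,.
\end{equation}

\emph{Cutting the tree.}
Root $B$ at a fixed vertex.
Repeatedly choose a deepest vertex whose remaining subtree has at least $\ell$ vertices, mark it, and remove that subtree.
This marks at most $(p+q)/\ell$ vertices.
Also mark the root and the endpoints of all cheap edges.
Every connected set of unmarked vertices of $B$ now has fewer than $\ell$ elements.

Let $B'$ be the smallest subtree of $B$ containing all marked vertices.
Cut $B'$ at its marked vertices and its branch points.
This splits it into paths, each with at most $\ell$ edges.
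The number of paths is at most twice the number of marked vertices other than the root, and hence at most
\begin{equation}\label{eq:count}
2(p+q)/\ell + 4|\cC|\,.
\end{equation}
The whole construction depends only on $c$ and $B$.

\emph{Flow conservation.}
All row and column sums of $\xi$ vanish.
Given a set $U$ of unmarked vertices, add these equations over $U$, with sign $+$ for rows and $-$ for columns.
Edges inside $U$ cancel, and no cheap edge meets $U$.
So the signed sum of $\xi_e$ over the tree edges leaving $U$ has absolute value at most $\sum_{v \in U} \kappa_v$.

If $e \in B \setminus B'$, apply this to the subtree below $e$, which is unmarked.
Each vertex lies below at most $\ell$ such edges, so $\sum_{e \in B \setminus B'} |\xi_e| \leq \ell \kappa$.

Now let $P$ be one of the paths, with $|P| \geq 2$.
Let $U_P$ be the component of $B \setminus \{e_1, e_{|P|}\}$ lying between these two edges, and let $\kappa_P = \sum_{v \in U_P} \kappa_v$.
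The sets $U_P$ are unmarked and pairwise disjoint.
Applying flow conservation to the component between $e_j$ and $e_{j'}$ shows that the numbers $(-1)^j \xi_{e_j}$ all lie within $\kappa_P$ of each other.
Since $X \geq 0$, we have $\xi_e \geq -x_e$.
Hence one of these numbers (with $j$ odd) is at most $\mu_P$, and another (with $j$ even) is at least $-\mu_P$.
It follows that $|\xi_e| \leq \mu_P + \kappa_P$ on $P$.
The negative parts also satisfy $(\xi_e)_- \leq x_e$, so
\begin{equation*}
\sum_{e \in P} (\xi_e)_- \leq Y_P + \ell \kappa_P\,.
\end{equation*}
This holds for $|P| = 1$ too, with $\kappa_P = 0$.
The entries of $\xi$ sum to zero and are nonnegative outside $B$. Therefore
\begin{equation*}
\|\xi\|_1 = 2 \sum_{e \in B} (\xi_e)_- \leq 2 \sum_P Y_P + 4 \ell \kappa\,.
\end{equation*}

\emph{Taking expectations.}
Put $\delta = \EE \|X - X^*\|_1$ and $g = \EE \gap(X)$.
Apply Lemma~\ref{lem:bottleneck} given $c$ and $B$, and then \eqref{eq:count}, Lemma~\ref{lem:cheap} and \eqref{eq:kappa}.
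After dividing by $\EE S \geq m$, we obtain
\begin{equation*}
\delta \leq C K^5/\ell + 8 \ell^2 \Lambda g\,.
\end{equation*}
If $0 < \Lambda g \leq K^5$, the choice $\ell = \lceil (K^5/(\Lambda g))^{1/3} \rceil$ proves \eqref{eq:holder}.
If $g = 0$, let $\ell \to \infty$. If $\Lambda g > K^5$, use $\delta \leq 2$.

Finally, take $X = X^\eta$.
Two probability vectors on $d$ points at $\ell_1$ distance $2t$ have entropies that differ by at most $t \log(ed/t)$ \citep{Aud07}.
This function is increasing and concave on $[0,1]$.
So \eqref{eq:split} and Jensen's inequality give
\begin{equation*}
g \leq \frac{\delta}{2\eta} \log \frac{2ed}{\delta}\,.
\end{equation*}
If $\delta \leq \Lambda/\eta$, this gives $g \leq \Lambda\lambda/\eta^2$, and \eqref{eq:threehalves} holds.
Otherwise $g \leq \delta\lambda/\eta$.
Then \eqref{eq:holder} gives $\delta^2 \leq C K^{10} \Lambda\lambda/\eta$, and both bounds follow.
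\end{proof}

\section{Conclusions}
The worst-case bounds \eqref{eq:weed} give two regimes, one slow and one exponential.
When the data are random, a quadratic rate holds between them, and it starts as soon as the temperature $1/\eta$ falls below the noise level of the costs.
For Laplace, logistic or Gumbel noise, neither this starting point nor the constant depends on the size of the program.
This gives a rigorous explanation for the accuracy of small $\eta$, to the extent that real instances resemble randomly perturbed ones.

Two questions remain.
We do not know whether the exponent $3/2$ in Theorem~\ref{thm:transport} can be raised to $2$ for every fixed $K$, as Theorem~\ref{thm:upper} shows it can for $K = 1$.
Our bounds also deteriorate as $K \to \infty$, so they do not cover the assignment problem with exactly uniform marginals, whose vertices are highly degenerate.

\section{Proofs of Lemmas}\label{sec:lemmas}
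\begin{proof}[Proof of Lemma~\ref{lem:line}]
The cone $\cK$ is closed and contains $a_j$, and $\alpha$ is nonnegative on it.
So a line with direction $a_j$ that meets $\cK$ does so in a half-line $\{b_0 + t a_j : t \geq 0\}$.
On this half-line the density of $\tb$ is proportional to $e^{-t}$.
Moreover, $\max\{x_j : x \in \cP_{\tb}\} = \max\{t : \tb - t a_j \in \cK\}$.
The first claim follows from Fubini's theorem.
A nonnegative representation of $b_0$ that used $a_j$ would contradict the maximality of $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onedim}]
For a function $f$ as in the statement, let $f'$ be its right derivative, taken to be $+\infty$ from the end of its domain onward.
Let $N_f(s)$ be the Lebesgue measure of $\{t \geq 0 : f'(t) \leq s\}$.
Since $f'$ is nondecreasing,
\begin{equation*}
\PP(f'(E) > s) = e^{-N_f(s)}\,, \qquad \sup_{t \geq 0} \{st - f(t)\} = -f(0) + \int_{-\infty}^s N_f(r)\, dr\,.
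\end{equation*}
The integral is finite whenever $N_f(s)$ is.

Let $g$ be $\varphi_Z$ or a linear function, and let $F(t) = \min_{0 \leq x \leq t} \{f(t-x) + g(x)\}$.
This function is finite, convex and lower semicontinuous, and $F(0) = f(0)$.
Convex conjugates add under infimal convolution, so $N_F = N_f + N_g$ almost everywhere.
Hence $F'(E)$ has the law of $\min\{f'(E), g'(E')\}$, where $E'$ is an independent copy of $E$.
This minimum is integrable, because $g'(E')$ and the negative part of $f'(E)$ are.
By Fubini's theorem,
\begin{equation*}
\EE\, F(E) = F(0) + \int_0^\infty F'(t) e^{-t}\, dt = f(0) + \EE \min\{f'(E), g'(E')\}\,.
\end{equation*}
For $g = \varphi_Z$, the right side is $f(0) + \EE \min\{f'(E), Z\}$.
For $g(x) = zx$, it is $f(0) + \EE \min\{f'(E), z\}$.
Averaging the latter over $z$ with the law of $Z$ gives the former.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
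A generic $b \in \cQ$ lies in the interior of $\cK$, so $x^\eta > 0$.
By optimality, $c + T \log x^\eta$ lies in the row space of $A$, so it is orthogonal to $x^* - x^\eta$. This gives
\begin{equation*}
T \KL(x^* \,\|\, x^\eta) = \big(c^\top x^* - T H(x^*)\big) - \big(c^\top x^\eta - T H(x^\eta)\big)\,,
\end{equation*}
which is both \eqref{eq:split} and the first equality in \eqref{eq:integral}.
The second equality holds because $V_{1/t}(c)$ has derivative $-H(x^{1/t})$ in $t$ and tends to $V(c)$ as $t \to 0$.

For the last claim, condition on the optimal basis $B$.
Then $b$ is uniform on $\conv\{a_i : i \in B\}$, so $x^*_B$ is uniform on the simplex with $m$ vertices.
Its expected entropy is $\psi(m+1) - \psi(2) = h_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Let $\tilde \EE$ denote expectation under the law of $G_1$ tilted by $e^{-\tau G_1}/\Gamma(1-\tau)$, so that $\tilde \EE\, G_1 = \psi(1-\tau)$.
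The function $v(t) = e^{\tau t} w(Tt)$ is nondecreasing.
By Chebyshev's association inequality, $\tilde \EE[G_1 v(G_1)] \geq \psi(1-\tau)\, \tilde \EE\, v(G_1)$.
Equivalently, $\EE[G_1 w(TG_1)] \geq \psi(1-\tau)\, \EE\, w(TG_1)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cheap}]
Fix an edge $e$ and condition on the other costs.
If the program with the extra constraint $X_e = 0$ is infeasible, then $e \in B$ always.
Otherwise, let $y$ be its dual optimum, which is unique by nondegeneracy, and put $\theta = a_e^\top y$.
If $c_e < \theta$, then $e \in B$.
If $c_e > \theta$, then $e \notin B$ and $\bar c_e = c_e - \theta$.
Smoothness says that $(F_e + \beta/L)' \leq L(F_e + \beta/L)$, so
\begin{equation*}
F_e(\theta + s) - F_e(\theta) \leq (e^{Ls} - 1)\big(F_e(\theta) + \beta/L\big)\,.
\end{equation*}
Since $Ls \leq 1$, we have $e^{Ls} - 1 \leq 2Ls$.
Hence $\PP(e \notin B,\ \bar c_e \leq s) \leq 2s\,(L\, \PP(e \in B) + \beta)$.
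Sum over the $d$ edges and use $|B| = m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bottleneck}]
We show that the edges of $P$ have a large total density at zero.
The idea, familiar from \citet{MerWag66}, is to move $x$ in a slowly varying direction.

\emph{Moment bounds.}
Expanding the product in $\pi_B$ shows that the law of $x$ is a mixture of laws under which the $x_e$ are independent Gamma variables with integer shapes in $[1, 2K-1]$.
In each component, $\rho_v$ is a Gamma variable of shape at least $k_v - 1 + \deg v$.
Put $t_v = (k_v - 1)/\rho_v - 1/2$ and $J_v = (k_v - 1)/\rho_v^2$.
The formulas for Gamma moments give
\begin{equation}\label{eq:moments}
\EE\, x_e \leq 2K\,, \qquad \EE\, x_e^2 \leq 4K^2\,, \qquad |\EE\, t_v| \leq \tfrac12 \ \text{ if } \deg v \geq 1\,, \qquad \EE\, J_v \leq 1 \ \text{ if } \deg v \geq 2\,.
\end{equation}
Let $h = 64K^2$.
If $|P| < 16h^2$, the first bound already gives $\EE\, Y_P \leq 32 K h^2$.
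So assume $|P| \geq 16h^2$.

Let $P$ have vertices $v_0, \dots, v_{|P|}$ and edges $e_j = \{v_{j-1}, v_j\}$.
Let $w_j$ be the density of $x_{e_j}$ at $0$.
If $w_j > 0$, let $\EE_j$ denote expectation given $x_{e_j} = 0$; otherwise interpret $w_j \EE_j$ as $0$.
Under $\EE_j$, the law of $x$ has the same form on the forest $B \setminus \{e_j\}$.
So $0 \leq \EE_j x_e \leq 2K$ for all $e$, and $|\EE_j t_v| \leq 1/2$ for all interior vertices $v$ of $P$.

The derivative of $\log \pi_B$ in $x_{e_j}$ is $t_{v_{j-1}} + t_{v_j}$.
Integration by parts gives
\begin{equation}\label{eq:ibp}
\EE\big[(t_{v_{j-1}} + t_{v_j}) F\big] = -\EE\, \frac{\partial F}{\partial x_{e_j}} - w_j\, \EE_j F
\end{equation}
when $F$ is constant, a coordinate $x_e$, or $t_v$ for an interior vertex $v$.
In each case $F \pi_B$ is a polynomial times an exponential, and all terms are integrable by \eqref{eq:moments}.

\emph{Total density at zero.}
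Take an index $i$ with $h + 1 \leq i \leq |P| - h$, and put $W = \sum_{|j - i| < h} w_j$. Define
\begin{equation*}
u_j = (-1)^{j-i} \big(1 - |j - i|/h\big)_+\,, \qquad
\Theta = \sum_j u_j (t_{v_{j-1}} + t_{v_j}) = \sum_j (u_j + u_{j+1})\, t_{v_j}\,.
\end{equation*}
Exactly $2h$ of the coefficients $u_j + u_{j+1}$ are nonzero.
They belong to interior vertices and have absolute value $1/h$.
In particular $|\EE_j \Theta| \leq 1$.
Multiply \eqref{eq:ibp} by $u_j$ and sum over $j$, first with $F = \Theta$ and then with $F = x_{e_i}$. This gives
\begin{align*}
\EE\, \Theta^2 &= \sum_j (u_j + u_{j+1})^2\, \EE\, J_{v_j} - \sum_j u_j w_j\, \EE_j \Theta \leq \frac 2h + W\,,\\
-\EE[\Theta\, x_{e_i}] &= 1 + \sum_j u_j w_j\, \EE_j x_{e_i} \geq 1 - 2KW\,.
\end{align*}
By the Cauchy--Schwarz inequality, $1 - 2KW \leq 2K \sqrt{2/h + W}$.
If $W \leq 1/h$, the left side is at least $31/32$ and the right side is at most $\sqrt 3/4$.
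Hence $W > 1/h$.
The choices $i = h+1, 3h+1, \dots$ give $\lfloor (|P| - 1)/(2h) \rfloor$ disjoint windows, so
\begin{equation*}
\sum_j w_j \geq \frac{|P|}{8h^2}\,.
\end{equation*}

With $F = 1$, identity \eqref{eq:ibp} reads $w_j = -\EE(t_{v_{j-1}} + t_{v_j})$.
The alternating sum of the $w_j$ therefore telescopes, and it has absolute value at most $1$ by \eqref{eq:moments}.
Since $|P| \geq 16h^2$, the odd and the even $w_j$ each sum to at least $|P|/(32h^2)$.

\emph{The smallest edges.}
Let $I$ be the set of odd indices or the set of even indices, and let $\Phi(t) = \PP(x_{e_j} \geq t \text{ for all } j \in I)$.
The function $\pi_B$ is log-concave, and marginals of log-concave functions are log-concave \citep{Pre73}.
Hence $\Phi$ is log-concave in $t$.
By the mixture representation, two given coordinates are both below $t$ with probability at most $t^2$.
So $\Phi(0) = 1$, and the right derivative of $\Phi$ at $0$ is $-\sum_{j \in I} w_j$.
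It follows that $\Phi(t) \leq \exp(-t \sum_{j \in I} w_j)$, and thus
\begin{equation*}
\EE \min_{j \in I} x_{e_j} \leq \frac{32h^2}{|P|}\,.
\end{equation*}
Adding the two parities gives $\EE\, Y_P \leq |P|\, \EE\, \mu_P \leq 64h^2$.
In both cases $\EE\, Y_P \leq 64 K h^2 = 2^{18} K^5$.
\end{proof}

\end{document}
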